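\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\dom}{\mathsf{dom}}
\DeclareMathOperator{\im}{\mathsf{im}}

\title{Algebras of Ehresmann semigroups:\\ a short proof of the isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $E$-Ehresmann semigroup $S$ has an associated category. Suppose that $S$ is left restriction and that the principal ideals of $E$ are finite. By a theorem of Stein, the map $\varphi$ that sends an element to the sum of its restrictions is then an isomorphism from the semigroup algebra onto the category algebra. We give a short proof from the definitions. The usual count of factorizations is replaced by a formula for the product of one morphism with $\varphi(a)$, together with the inequality $(ab)^{+}\leq a^{+}$.
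\end{abstract}

\section{Introduction}

An inverse semigroup becomes a groupoid if one keeps only the products $ab$ with $a^{-1}a=bb^{-1}$. Lawson \cite{Lawson} extended this construction to $E$-Ehresmann semigroups. In such a semigroup $S$, the roles of $aa^{-1}$ and $a^{-1}a$ are played by elements $a^{+}$ and $a^{\ast}$ of a subsemilattice $E$. The groupoid is replaced by a category $C$ with one morphism $C(a)$ for each $a\in S$.

Building on Solomon's work on semilattices \cite{Solomon}, Steinberg \cite{Steinberg2006} showed that an inverse semigroup with finitely many idempotents has the same algebra as its groupoid. Guo and Chen \cite{GuoChen} treated finite ample semigroups. Stein \cite{Stein2017,Erratum} then proved that
\[
\varphi(a)=\sum_{b\leq a}C(b)
\]
defines an isomorphism $\K S\to\K C$, over any commutative unital ring $\K$, whenever $S$ is $E$-Ehresmann and left restriction and the principal ideals of $E$ are finite. The left restriction hypothesis is missing from \cite[Theorem 3.4]{Stein2017} and was supplied in \cite[Theorem 1.5]{Erratum}. Without it $\varphi$ is not multiplicative, as Wang \cite{Wang} showed, and the two algebras need not be isomorphic at all \cite{MargolisStein}. We prove the corrected theorem in full, including the formula for $\varphi^{-1}$.

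Bijectivity is M\"obius inversion, so the content of the theorem is the equality $\varphi(a)\varphi(b)=\varphi(ab)$. The proof in \cite{Stein2017,Erratum} has two cases and rests on Lawson's axioms for two partial orders, restrictions and co-restrictions on $C$. The simplest proof we know of is a later one of Stein \cite[Theorem 4.2]{Stein2021}, which works for a wider class of semigroups and is extended further in \cite{Stein2024}. Like \cite[Lemma 4.1]{Steinberg2008}, it expands $\varphi(a)\varphi(b)$ as a double sum and checks three claims: every nonzero term lies below $ab$, every $c\leq ab$ has a factorization that contributes a term, and this factorization is unique. There is also a topological version of the theorem, due to Kudryavtseva \cite{Kudryavtseva}, which needs no finiteness condition and uses a category of germs in place of $C$.

Our proof needs none of the three claims. We multiply $\varphi(a)$ by a single morphism $C(s)$, so that at most one term survives. The product is $C(sa)$ if $(sa)^{+}=s^{+}$, and is $0$ otherwise. Since $(sab)^{+}\leq(sa)^{+}\leq s^{+}$, multiplying by $\varphi(a)$ and then by $\varphi(b)$ has the same effect as multiplying by $\varphi(ab)$, and the equality follows. No element has to be factored, and no compatibility between the order and the product is needed. The saving does not come from working in a smaller class than \cite{Stein2021}, since the argument applies there too (Remark~\ref{rem:Fountain}).

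The ingredients have precedents, and the closest are in Steinberg's work on inverse semigroups. His first proof \cite{Steinberg2006} went through the direct sum of the Sch\"utzenberger representations. In \cite{Steinberg2008} he replaced it by the factorization argument, and afterwards computed $C(s)\varphi(a)$ in order to recover the Wagner--Preston representation \cite[Proposition 4.3]{Steinberg2008}. Our equation \eqref{eq:oneterm} adapts that computation. The corresponding action of a left restriction semigroup on itself is the one in the Cayley theorem \cite[Theorem 6.2]{Gould}, and the resulting modules are studied, with the help of the isomorphism, in \cite{MargolisStein,Stein2022}. Our contribution is to put this computation first and to deduce Stein's theorem from it in one line, without constructing any representation.

Section~\ref{sec:Prelim} fixes the definitions and Section~\ref{sec:Iso} contains the proof. Section~\ref{sec:Examples} illustrates its key step for partial functions and for binary relations.

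\section{Preliminaries}\label{sec:Prelim}

\subsection{$E$-Ehresmann semigroups}

Let $S$ be a semigroup and let $E$ be a commutative subsemigroup of idempotents, ordered by $e\leq f\iff ef=e$.

\begin{defn}
The semigroup $S$ is \emph{$E$-Ehresmann} if for each $a\in S$ there are $a^{+},a^{\ast}\in E$ such that
\begin{equation}\label{eq:least}
ea=a\iff a^{+}\leq e,\qquad ae=a\iff a^{\ast}\leq e
\end{equation}
for all $e\in E$, and if for all $a,b\in S$
\begin{equation}\label{eq:cong}
(ab)^{+}=(ab^{+})^{+},\qquad(ab)^{\ast}=(a^{\ast}b)^{\ast}.
\end{equation}
It is \emph{left restriction} if moreover $ae=(ae)^{+}a$ for all $a\in S$ and $e\in E$.
\end{defn}

In the notation of \cite{Stein2017}, condition \eqref{eq:least} says that $a^{+}\mathrel{\widetilde{\mathcal{R}}_E}a\mathrel{\widetilde{\mathcal{L}}_E}a^{\ast}$, and \eqref{eq:cong} says that these relations are a left and a right congruence.

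By \eqref{eq:least} we have $a^{+}a=a=aa^{\ast}$, and $e^{+}=e^{\ast}=e$ for $e\in E$. Also
\begin{equation}\label{eq:basic}
(ab)^{+}\leq a^{+},\qquad(ea)^{+}=ea^{+},
\end{equation}
the first because $a^{+}ab=ab$ and the second by \eqref{eq:cong}. If $S$ is left restriction, taking $e=b^{+}$ in the definition and using \eqref{eq:cong} gives
\begin{equation}\label{eq:ample}
ab^{+}=(ab)^{+}a.
\end{equation}

The order on $E$ extends to $S$ by
\[
b\leq a\iff b=b^{+}a.
\]
This is the relation $\leq_{r}$ of \cite{Stein2017}. It is reflexive, and $b\leq a$ implies $b^{+}\leq a^{+}$ by \eqref{eq:basic}. Thus $c\leq b\leq a$ gives $c=c^{+}b^{+}a=c^{+}a$, while $a\leq b\leq a$ gives $b=b^{+}a=a^{+}a=a$. So $\leq$ is a partial order.

\subsection{Ehresmann categories}

The category $C=\mathbf{C}(S)$ has object set $E$ and a morphism $C(a)$ from $a^{+}$ to $a^{\ast}$ for each $a\in S$. Composition is written from left to right: if $a^{\ast}=b^{+}$ then $C(a)C(b)=C(ab)$. In that case \eqref{eq:cong} gives $(ab)^{+}=a^{+}$ and $(ab)^{\ast}=b^{\ast}$, so $C$ is a category, with identity morphisms $C(e)$ for $e\in E$. We use no further structure on $C$.

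\subsection{M\"obius functions}\label{sec:Mobius}

Let $X$ be a poset in which each element has finitely many elements below it. Its \emph{M\"obius function} is defined by $\mu(c,a)=0$ for $c\nleq a$ and by the recursion
\[
\sum_{c\leq b\leq a}\mu(c,b)=\delta_{c,a}.
\]
Write $[P]$ for $1$ if the statement $P$ holds and for $0$ if it fails. For a finite down-closed set $D\subseteq X$, the recursion says that the $D\times D$ integer matrices $M=(\mu(b,a))$ and $Z=([b\leq a])$ satisfy $MZ=I$. Being square, they also satisfy $ZM=I$.

\section{Isomorphism of algebras}\label{sec:Iso}

Fix a commutative unital ring $\K$.

\begin{defn}
The \emph{semigroup algebra} $\K S$ has $\K$-basis $S$, and basis elements multiply as in $S$. The \emph{category algebra} $\K C$ has $\K$-basis $\{C(a)\mid a\in S\}$, with
\[
C(a)C(b)=[a^{\ast}=b^{+}]\,C(ab).
\]
\end{defn}

In particular $C(e)C(a)=[e=a^{+}]\,C(a)$ for $e\in E$. Hence every $u\in\K C$ satisfies
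\begin{equation}\label{eq:units}
u=\sum_{e\in E}C(e)u,
\end{equation}
where only finitely many terms are nonzero.

\begin{thm}[Stein \cite{Stein2017,Erratum}]\label{thm:Main}
Let $S$ be an $E$-Ehresmann and left restriction semigroup in which $\{f\in E\mid f\leq e\}$ is finite for each $e\in E$, and let $C=\mathbf{C}(S)$. The linear maps $\varphi:\K S\to\K C$ and $\psi:\K C\to\K S$ given by
\[
\varphi(a)=\sum_{b\leq a}C(b),\qquad\psi(C(a))=\sum_{b\leq a}\mu(b,a)\,b
\]
are mutually inverse isomorphisms of $\K$-algebras.
\end{thm}

An element $b\leq a$ is determined by $b^{+}$, and $b^{+}\leq a^{+}$. So the sums are finite and $\mu$ is defined.

\begin{proof}
On the spans of $D=\{b\mid b\leq a\}$ and of $C(D)$, the maps $\varphi$ and $\psi$ have the matrices $Z$ and $M$ of Section~\ref{sec:Mobius}. As $a$ is arbitrary, they are mutually inverse. It remains to see that $\varphi$ is multiplicative.

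Let $s,a\in S$. A summand $C(b)$ of $\varphi(a)$ contributes to $C(s)\varphi(a)$ only if $b^{+}=s^{\ast}$, and then $b=b^{+}a=s^{\ast}a$. So there is at most one such summand, and there is one exactly when $(s^{\ast}a)^{+}=s^{\ast}$. Since $ss^{\ast}a=sa$,
\begin{equation}\label{eq:oneterm}
C(s)\varphi(a)=[(s^{\ast}a)^{+}=s^{\ast}]\,C(sa).
\end{equation}
By \eqref{eq:basic}, the condition in brackets says that $s^{\ast}\leq a^{+}$. By \eqref{eq:least} and \eqref{eq:ample},
\[
s^{\ast}\leq a^{+}\iff sa^{+}=s\iff(sa)^{+}s=s\iff s^{+}\leq(sa)^{+}.
\]
The inequality $(sa)^{+}\leq s^{+}$ always holds, so
\begin{equation}\label{eq:key}
C(s)\varphi(a)=[(sa)^{+}=s^{+}]\,C(sa).
\end{equation}

Now let $a,b\in S$ and $e\in E$. Since $(eab)^{+}\leq(ea)^{+}\leq e$, formula \eqref{eq:key} gives
\begin{align*}
C(e)\varphi(a)\varphi(b)&=[(eab)^{+}=(ea)^{+}=e]\,C(eab)\\
&=[(eab)^{+}=e]\,C(eab)=C(e)\varphi(ab).
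\end{align*}
Summing over $e$ and using \eqref{eq:units}, we get $\varphi(a)\varphi(b)=\varphi(ab)$.
\end{proof}

\begin{rem}
Passing to the opposite semigroup gives the theorem for right restriction semigroups, those with $ea=a(ea)^{\ast}$. The order is then $b\leq_{l}a\iff b=ab^{\ast}$.
\end{rem}

\begin{cor}[\cite{Erratum}]
If $S$ is $E$-Ehresmann and left or right restriction, and $E$ is finite, then $\K S$ has an identity element.
\end{cor}

\begin{proof}
By \eqref{eq:units} and its dual, $\sum_{e\in E}C(e)$ is an identity for $\K C\cong\K S$.
\end{proof}

The next two remarks are not needed for Theorem~\ref{thm:Main}. They recover two related results from the same computation.

\begin{rem}
Left restriction is necessary for $\varphi$ to be multiplicative when $\K\neq0$ \cite[Lemma 4.3]{Wang}. Indeed, \eqref{eq:oneterm} was proved without that hypothesis, and for $e\in E$ it reads $C(b)\varphi(e)=[b^{\ast}\leq e]\,C(b)$. So $\varphi(a)\varphi(e)$ involves only morphisms $C(b)$ with $b\leq a$. If it equals $\varphi(ae)$, which involves $C(ae)$, then $ae\leq a$. This says that $ae=(ae)^{+}a$.
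\end{rem}

\begin{rem}\label{rem:Fountain}
In \cite{Stein2021}, conditions \eqref{eq:least} and \eqref{eq:cong} are kept, but $E$ is only a set of idempotents with $ef=e\iff fe=e$. Up to left-right duality, $\varphi(a)$ is the sum of the $C(b)$ with $b=b^{+}a$, which are assumed finite in number. Left restriction is weakened to a generalized ample condition, which by \cite[Section 3]{Stein2024} can be stated as
\[
(sa)^{+}=s^{+}\implies(s^{\ast}a)^{+}=s^{\ast}.
\]
The converse implication always holds, because $(sa)^{+}=(s(s^{\ast}a)^{+})^{+}$ by \eqref{eq:cong}. The proof of \eqref{eq:oneterm} is unchanged, so \eqref{eq:key} holds. The last paragraph of our proof then applies word for word and shows that $\varphi$ is multiplicative. This is the sufficiency part of \cite[Theorem 4.2]{Stein2021}.
\end{rem}

\section{Examples}\label{sec:Examples}

In both examples $E$ consists of the partial identity maps, and $a^{+}$ and $a^{\ast}$ are the identity maps of $\dom(a)$ and $\im(a)$.

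\begin{example}
Let $S=\mathcal{PT}_{n}$, the monoid of partial functions on $\{1,\ldots,n\}$. The condition in \eqref{eq:oneterm} is $\im(s)\subseteq\dom(a)$, and the condition in \eqref{eq:key} is $\dom(sa)=\dom(s)$. They agree because $s$ is single-valued. The last step of the proof says that composing with $ab$ loses no point of the domain exactly when neither of the two successive compositions loses one.
\end{example}

\begin{example}
For binary relations the two conditions differ. Take $s=\{(1,1),(1,2)\}$ and $a=\{(1,1)\}$. Then $\dom(sa)=\dom(s)$ but $\im(s)\nsubseteq\dom(a)$, so \eqref{eq:key} fails. This is the pair used in \cite{Erratum} as a counterexample to the uncorrected theorem.
\end{example}

\end{document}
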